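\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dl}{\,{\rm d}\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the asymptotics of\\one-dimensional L\'evy approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Berger and Xu determined, for every Borel probability measure on the real line, the exact asymptotics of the L\'evy distance to the measures with at most $n$ atoms. A short, self-contained proof of their theorem is given. Once distribution functions are parametrized along the diagonal, the number of atoms is governed by a single linear functional, and the theorem follows from the continuity of that functional. Neither a decomposition of the measure nor any information about optimal approximations is needed. The same argument identifies the asymptotic distribution of the atoms. A brief treatment of approximations with equal weights is included as well.
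\end{abstract}

\noindent
{\small {\bf Keywords.} L\'evy probability metric, best (uniform) approximation, completed graph, quantization, asymptotic point distribution.}

\noindent
{\small {\bf MSC2020.} 60B10, 60E15, 62E15.}

\section{Introduction}\label{sec1}

Denote by $\cP$ the set of Borel probability measures on $\R$, and by $\cP_n^*$ the subset of those supported on at most $n$ points. Given a metric and a measure $\mu\in\cP$, a basic problem of quantization theory is to find the asymptotics of the distance from $\mu$ to $\cP_n^*$. For the Kantorovich metric, the classical solution requires a moment condition \cite[Thm.6.2]{GL}, and for the Prokhorov metric the rate of decay depends on the tails of $\mu$ \cite{GL1}. This article concerns the {\em L\'evy metrics}
\begin{equation}\label{eq11}
d_\epsilon(\mu,\nu)=\inf\bigl\{\ell>0: F_{\mu-}(\,\cdot\,-\ell/\epsilon)-\ell\le F_\nu\le F_\mu(\,\cdot\,+\ell/\epsilon)+\ell\bigr\}\,,
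\end{equation}
where $\epsilon>0$, $F_\mu$ is the distribution function of $\mu$, and $F_{\mu-}$ is its left-continuous version. Let
$$
e_n=\inf\bigl\{d_\epsilon(\mu,\nu):\nu\in\cP_n^*\bigr\}\,,\qquad
\Omega(u)=\frac{u}{2+2u}\quad\forall u\ge0\,.
$$
Building on their work \cite{BX1} on compactly supported measures, Berger and Xu \cite[Thm.4.1, Prop.4.3]{BX2} showed that, with no assumption on $\mu$ at all,
\begin{equation}\label{eq12}
\lim\nolimits_{n\to\infty}ne_n=\int_0^1\Omega(\epsilon g')\dl=\epsilon\int_\R\Omega(F_\mu'/\epsilon)\dl\,.
\end{equation}
Here $g$ is the quantile function of $\mu$, and $\lambda$ is Lebesgue measure. For the standard exponential distribution and $\epsilon=1$, for instance, $g'(y)=1/(1-y)$, and the limit is $\frac12\log2$.

The proof in \cite{BX2}, the only one known to the author, starts from a structural description of optimal partitions of $[0,1]$. For absolutely continuous $g$, it approximates $g'$ by continuous functions adapted to the intervals on which $g$ is constant. For singular $g$, it removes the large jumps and differentiates measures along the cells of the partitions. A third step merges the two cases. The second formula in (\ref{eq12}) and the asymptotic distribution of the atoms each call for another argument of this kind.

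The proof given here treats all measures at once. Take $\epsilon=1$, and write the graph of $F_\mu$, with its jumps filled in, as a curve $(X_\mu(t),Y_\mu(t))$ with parameter $t=x+y$. Then $d_1$ becomes the uniform distance, and a finitely supported $\nu$ becomes a function $Y_\nu$ with slopes $0$ and $1$. Consider the total growth of $Y_\mu$ over the intervals on which $Y_\nu$ is flat,
$$
S(\nu)=\int_\R Y_\mu'X_\nu'\dl\,.
$$
If $d_1(\mu,\nu)\le\ell$ then each such interval contributes at most $2\ell$, and for a greedy choice of $\nu$ all but three contribute exactly $2\ell$. On the other hand, $S(\nu)$ is linear in $X_\nu'$, and so it tends to $\int Y_\mu'X_\mu'\dl$ as $\nu\to\mu$, however $\nu$ is chosen. These observations give (\ref{eq12}), whose two integrals result from using $y$ or $x$ as the variable in $\frac12\int X_\mu'Y_\mu'\dl$.

Several ingredients have earlier sources. Measuring $d_1$ along diagonals is the classical geometric description of L\'evy's metric \cite{EoM, L}, and the parametrization by $x+y$ is the one-dimensional case of Minty's \cite{M}. The greedy construction is in essence the recursion of \cite[Sec.3]{BX1}, written in these coordinates. Weak convergence of the slopes of zigzag curves is familiar from the calculus of variations \cite{Y}. What is new is the use of $S$, which makes a local analysis of the approximations unnecessary.

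Section \ref{sec2} sets up the parametrization and proves three short lemmas. Section \ref{sec3} rederives the results of \cite{BX2} on approximations with equal weights. Section \ref{sec4}, which is independent of Section \ref{sec3}, proves (\ref{eq12}) and identifies the asymptotic point distribution. No result from \cite{BX1, BX2} is used in any proof.

\section{L\'evy probability metrics}\label{sec2}

Throughout, fix $\mu\in\cP$, write $F=F_\mu$, and let $g(y)=\sup\{x:F(x)\le y\}$ for $0<y<1$. A subscript ``$-$'' indicates left limits. For $x\in\R$ and $0<y<1$,
\begin{equation}\label{eq21}
F_-(x)\le y\iff x\le g(y)\,,\qquad y\le F(x)\iff g_-(y)\le x\,.
\end{equation}
The Lebesgue--Stieltjes measure of $g$ on $]0,1[$ is the {\em inverse measure\/} $\mu^{-1}$. Subscripts {\sf A} and {\sf S} denote absolutely continuous and singular parts. By Lebesgue's differentiation theorem, $F$ and $g$ are differentiable almost everywhere, with $F'={\rm d}\mu_{\sf A}/{\rm d}\lambda$ and $g'={\rm d}(\mu^{-1})_{\sf A}/{\rm d}\lambda$.

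The dilation $x\mapsto\epsilon x$ turns $d_\epsilon$ into $d_1$, $F$ into $F(\,\cdot\,/\epsilon)$, and $g$ into $\epsilon g$. Every theorem below thereby reduces to the case $\epsilon=1$, {\em which is assumed in all proofs}.

The {\em completed graph\/} of $\nu\in\cP$ is
$$
\Gamma_\nu=\bigl\{(x,y)\in\R^2:F_{\nu-}(x)\le y\le F_\nu(x)\bigr\}\,.
$$
Since $x\mapsto x+F_\nu(x)$ increases strictly from $-\infty$ to $+\infty$, each line $x+y=t$ meets $\Gamma_\nu$ in exactly one point, denoted $(X_\nu(t),Y_\nu(t))$. The functions $X_\nu,Y_\nu$ are non-decreasing and add up to the identity. Hence both are Lipschitz, and
$$
X_\nu'\ge0\,,\quad Y_\nu'\ge0\,,\quad X_\nu'+Y_\nu'=1\quad\mbox{almost everywhere}.
$$
Moreover, $Y_\nu(-\infty)=0$ and $Y_\nu(+\infty)=1$, so $Y_\nu'$ is integrable. For the fixed measure $\mu$, write $X=X_\mu$ and $Y=Y_\mu$.

\begin{lem}\label{lem21}
For every $\nu\in\cP$, $d_1(\mu,\nu)=\|Y-Y_\nu\|_\infty=\|X-X_\nu\|_\infty$.
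\end{lem}

\begin{proof}
For every $(x,y)\in\R^2$,
\begin{equation}\label{eq22}
F_-(x)\le y\iff Y(x+y)\le y\,,\qquad y\le F(x)\iff y\le Y(x+y)\,.
\end{equation}
Indeed, let $(\xi,\eta)\in\Gamma_\mu$ with $\xi+\eta=x+y$. If $y=\eta$ then $(x,y)\in\Gamma_\mu$. If $y<\eta$ then $x>\xi$, so $y<F_-(x)$. If $y>\eta$ then $x<\xi$, so $y>F(x)$.

As $F_-$ is left-continuous, the inequalities in (\ref{eq11}) hold precisely if
$$
F_-(x-\ell)\le y+\ell\quad\mbox{and}\quad y-\ell\le F(x+\ell)\qquad\forall(x,y)\in\Gamma_\nu\,.
$$
By (\ref{eq22}) with $t=x+y$, this says that $Y_\nu(t)-\ell\le Y(t)\le Y_\nu(t)+\ell$ for all $t$. Finally, $X-X_\nu=Y_\nu-Y$.
\end{proof}

The only continuity property needed is the following.

\begin{lem}\label{lem22}
If $d_1(\mu,\nu_n)\to0$ then $\int\varphi X_{\nu_n}'\dl\to\int\varphi X'\dl$ for every $\varphi\in L^1(\R)$.
\end{lem}

\begin{proof}
If $\varphi$ is the indicator of a bounded interval then the two integrals differ by at most $2\|X-X_{\nu_n}\|_\infty$, which tends to $0$. Linear combinations of such indicators are dense in $L^1(\R)$, and $|X_{\nu_n}'-X'|\le1$.
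\end{proof}

The function $\Omega$ enters through a change of variables.

\begin{lem}\label{lem23}
For every interval $K\subset\R$,
$$
\int_{X^{-1}(K)}X'Y'\dl=2\int_K\Omega(F')\dl\,,\qquad\mbox{and}\qquad\int_\R X'Y'\dl=2\int_0^1\Omega(g')\dl\,.
$$
\end{lem}

\begin{proof}
Since $X$ is non-decreasing, Lipschitz, and onto $\R$, it maps the measure $X'\dl$ to $\lambda$. For $X'\dl$-almost every $t$, therefore, $X$ is differentiable at $t$ and $F$ is differentiable at $X(t)$. At such $t$, the two outer functions in
$$
F_-\circ X\le Y\le F\circ X
$$
have the same value and the same derivative, so $Y'(t)=F'(X(t))X'(t)$. With $X'=1-Y'$, this reads $Y'=2\Omega(F'\circ X)$. Integration against $X'\dl$ gives the first identity.

For the second, exchange the coordinates. The function $Y$ maps $Y'\dl$ to Lebesgue measure on $]0,1[$, and $g_-\circ Y\le X\le g\circ Y$ on the open set $\{0<Y<1\}$, by (\ref{eq21}). As before, $X'=2\Omega(g'\circ Y)$ holds $Y'\dl$-almost everywhere.
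\end{proof}

Finitely supported measures are easy to recognize in these coordinates. Call a continuous $Z:\R\to[0,1]$ with $Z(-\infty)=0$ and $Z(+\infty)=1$ an {\em $m$-staircase\/} if it has slope $1$ on $m$ disjoint compact intervals of positive length, its {\em rises}, and is constant on each of the $m+1$ remaining open intervals, its {\em flats}. The $m$-staircases are exactly the functions $Y_\nu$ with $\#\supp\nu=m$: A rise $[s,t]$ corresponds to an atom of weight $t-s$ at $s-Z(s)$. Note that $X_\nu'=0$ inside the rises and $X_\nu'=1$ on the flats, and that $X_\nu$ maps the flats onto the components of $\R\setminus\supp\nu$.

\section{Best uniform L\'evy approximations}\label{sec3}

This section concerns the error of approximation with equal weights,
$$
e_n^{\sf u}=\inf\Bigl\{d_\epsilon\Bigl(\mu,\frac1n\sum\nolimits_{j=1}^n\delta_{x_j}\Bigr):x_1\le\ldots\le x_n\Bigr\}\,.
$$
The tools are those of \cite[Sec.3]{BX2}, namely the criterion below and the differentiation of measures, but they are applied to an arbitrary $\mu$ directly. For $0<z\le\frac12$, let $J_{n,j}(z)=\,](j-1+z)/n,(j-z)/n[$, and consider the condition
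\begin{equation}\label{eq31}
\mu^{-1}\bigl(J_{n,j}(z)\bigr)\le\frac{2z}{n}\quad\forall j=1,\ldots,n\,.
\end{equation}

\begin{lem}\label{lem31}
Let $\epsilon=1$ and $0<z\le\frac12$. If $ne_n^{\sf u}<z$ then {\rm(\ref{eq31})} holds, and if {\rm(\ref{eq31})} holds then $ne_n^{\sf u}\le z$. In particular, $ne_n^{\sf u}\le\frac12$.
\end{lem}

\begin{proof}
Let $\ell=z/n$ and $\nu=\frac1n\sum_j\delta_{x_j}$ with $x_1\le\ldots\le x_n$. The inequalities in (\ref{eq11}) hold precisely if $F_-(x_j-\ell)\le(j-1)/n+\ell$ and $j/n-\ell\le F(x_j+\ell)$ for all $j$. By (\ref{eq21}), this means
$$
g_-\Bigl(\frac jn-\ell\Bigr)-\ell\le x_j\le g\Bigl(\frac{j-1}n+\ell\Bigr)+\ell\quad\forall j=1,\ldots,n\,.
$$
The upper bounds are non-decreasing in $j$. Hence such $x_1\le\ldots\le x_n$ exist if and only if no lower bound exceeds the corresponding upper bound, and this is (\ref{eq31}). For $z=\frac12$ the intervals in (\ref{eq31}) are empty.
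\end{proof}

Let $\rho(y)=\sup_{n\in\N}\dist(ny,\Z)$. The sequence $(ny)$ is periodic or dense modulo $1$, so this supremum is also the limit superior. It equals $(q-1)/(2q)$ if $y$ is rational with odd denominator $q$ in lowest terms, and $\frac12$ otherwise; in \cite{BX2} it is written $\Omega\circ\iota(y)$. For every $z<\frac12$, the set $\{y\in[0,1]:\rho(y)\le z\}$ is finite. The next result contains \cite[Thm.3.3, Thm.3.5]{BX2}.

\begin{theorem}\label{thm32}
Let $\mu\in\cP$ and $\epsilon>0$. Let $\alpha=\|\Omega(\epsilon g')\|_\infty$, and let $\beta$ be the supremum of $\rho$ on $\supp(\mu^{-1})_{\sf S}$, with $\beta=0$ if $(\mu^{-1})_{\sf S}=0$. Then
$$
\liminf\nolimits_{n\to\infty}ne_n^{\sf u}\ge\alpha\,,\qquad
\limsup\nolimits_{n\to\infty}ne_n^{\sf u}=\sup\nolimits_{n\in\N}ne_n^{\sf u}=\max\{\alpha,\beta\}\,.
$$
In particular, $ne_n^{\sf u}\to\alpha$ whenever $\mu^{-1}$ is absolutely continuous.
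\end{theorem}

\begin{proof}
The numbers $\alpha$, $\beta$, and $ne_n^{\sf u}$ all lie in $[0,\frac12]$, so it suffices to compare them with numbers $0<z<\frac12$. Note that $J_{n,j}(z)$ has length $(1-2z)/n$, and that $\Omega(u)\le z$ means $(1-2z)u\le2z$.

Suppose first that $z>\max\{\alpha,\beta\}$. Since $\rho>z$ on $J_{n,j}(z)$, this interval carries no singular mass, and $(1-2z)g'\le2z$ almost everywhere. Thus (\ref{eq31}) holds, and $ne_n^{\sf u}\le z$ for every $n$.

Suppose next that $z>\liminf ne_n^{\sf u}$, so (\ref{eq31}) holds for infinitely many $n$. Let $g$ be differentiable at $y$, and choose $j$ with $j-1\le ny<j$. Then $n\mu^{-1}(J_{n,j}(z))\to(1-2z)g'(y)$ as $n\to\infty$. Hence $\Omega(g'(y))\le z$, and so $\alpha\le z$.

Suppose finally that $z>\limsup ne_n^{\sf u}$, so (\ref{eq31}) holds for all large $n$. Let $0<y<1$ with $\rho(y)>z$, and pick $0<\delta<\rho(y)-z$. For infinitely many $n$, the interval $]y-\delta/n,y+\delta/n[$ lies in some $J_{n,j}(z)$, and therefore
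$$
\liminf\nolimits_{r\downarrow0}\frac{\mu^{-1}(]y-r,y+r[)}{2r}\le\frac z\delta<+\infty\,.
$$
However, every locally finite singular measure $\sigma$ satisfies $\sigma(]y-r,y+r[)/r\to+\infty$ as $r\downarrow0$, for $\sigma$-almost every $y$ \cite[Thm.7.15]{R}. Thus $(\mu^{-1})_{\sf S}$ is concentrated on the finite set $\{y\in[0,1]:\rho(y)\le z\}$, and $\beta\le z$.
\end{proof}

\section{Best (unconstrained) L\'evy approximations}\label{sec4}

The main theorem, \cite[Thm.4.1]{BX2}, is now proved together with its dual form, \cite[Prop.4.3]{BX2}.

\begin{theorem}\label{thm41}
Let $\mu\in\cP$ and $\epsilon>0$. Then
$$
\lim\nolimits_{n\to\infty}ne_n=\int_0^1\Omega\Bigl(\epsilon\,\frac{{\rm d}(\mu^{-1})_{\sf A}}{{\rm d}\lambda}\Bigr)\dl
=\epsilon\int_\R\Omega\Bigl(\frac1\epsilon\,\frac{{\rm d}\mu_{\sf A}}{{\rm d}\lambda}\Bigr)\dl\,.
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem23}, both integrals equal $c:=\frac12\int X'Y'\dl$. For finitely supported $\nu$, let
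$$
S(\nu)=\int_\R Y'X_\nu'\dl\,,
$$
which is the sum of the increments of $Y$ over the flats of $Y_\nu$. Lemma \ref{lem22} with $\varphi=Y'$ shows that
\begin{equation}\label{eq41}
S(\nu_n)\to2c\quad\mbox{whenever }d_1(\mu,\nu_n)\to0\,.
\end{equation}

\medskip
\noindent
{\em Step I: $\limsup_{n\to\infty}ne_n\le c$.}
\smallskip

\noindent
Given $0<\ell<\frac12$, pick $a<b$ with $Y(a)=\ell$ and $Y(b)=1-\ell$. Define a continuous function $Z$ as follows. Let $Z=0$ on $]-\infty,a]$. On $[a,b]$, let $Z$ alternately
\begin{center}
rise with slope $1$ until $Y-Z=-\ell$,\quad and\quad stay constant until $Y-Z=\ell$.
\end{center}
Since $0\le Y'\le1$, the difference $Y-Z$ is $1$-Lipschitz, non-increasing in the first phase, and non-decreasing in the second. Thus $|Y-Z|\le\ell$ up to $b$, and there are only finitely many phases because each completed one has length at least $2\ell$. In particular, $Z(b)\le1$. From $b$ on, let $Z$ rise with slope $1$ until it equals $1$, and then stay constant. The bound $|Y-Z|\le\ell$ persists, since there $Z\le1\le Y+\ell$, and $Y-Z$ does not increase while $Z<1$.

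Hence $Z$ is an $m$-staircase for some $m$, that is, $Z=Y_\nu$ with $\#\supp\nu=m$, and $d_1(\mu,\nu)\le\ell$ by Lemma \ref{lem21}. On each of the $m-1$ bounded flats, except possibly the last, $Y$ grows by exactly $2\ell$. Therefore
$$
2\ell(m-2)\le S(\nu)\,.
$$
Now fix $\gamma>c$, and apply this with $\ell=\gamma/n$ for large $n$. By (\ref{eq41}), the resulting measure has at most $2+n(c+o(1))/\gamma$ atoms, and this is eventually less than $n$. Thus $ne_n\le\gamma$ for all large $n$.

\medskip
\noindent
{\em Step II: $\liminf_{n\to\infty}ne_n\ge c$.}
\smallskip

\noindent
Pick $\nu_n\in\cP_n^*$ with $\ell_n:=d_1(\mu,\nu_n)\le e_n+n^{-2}$. Then $\ell_n\to0$, by Step I. On each of the at most $n+1$ flats of $Y_{\nu_n}$, the function $Y$ stays within $\ell_n$ of a constant, and so grows by at most $2\ell_n$. Hence
$$
2\ell_n(n+1)\ge S(\nu_n)\,,
$$
and the right-hand side tends to $2c$, by (\ref{eq41}).
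\end{proof}

\begin{rem}
The limit vanishes precisely if $X'Y'=0$ almost everywhere. By Lemma \ref{lem23}, this happens if and only if $\mu$, or equivalently $\mu^{-1}$, is singular. Singular measures thus correspond to Lipschitz functions $Y$ whose slope takes only the values $0$ and $1$, and nothing in the proof distinguishes these from other Lipschitz functions.
\end{rem}

Restricting Step II to an interval locates the atoms of good approximations, and yields \cite[Thm.4.6]{BX2}. If $\mu_{\sf A}\ne0$, let $\mu_\epsilon^*\in\cP$ be the measure whose density is proportional to $\Omega(F'/\epsilon)$.

\begin{theorem}\label{thm43}
Let $\mu\in\cP$ with $\mu_{\sf A}\ne0$, and $\epsilon>0$. For each $n$, let $\nu_n\in\cP$ be concentrated on the (not necessarily distinct) points $x_{n,1},\ldots,x_{n,n}$, and assume that $d_\epsilon(\mu,\nu_n)/e_n\to1$. Then, for every interval $I\subset\R$,
$$
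\lim\nolimits_{n\to\infty}\frac{\#\{1\le j\le n:x_{n,j}\in I\}}{n}=\mu_\epsilon^*(I)\,.
$$
\end{theorem}

\begin{proof}
Denote the numerator by $N_n(I)$, and let $\ell_n=d_1(\mu,\nu_n)$. By Theorem \ref{thm41}, $n\ell_n\to c>0$. Let $K$ be a compact interval in the interior of $I$. By Lemma \ref{lem21}, $X_{\nu_n}$ maps $X^{-1}(K)$ into $I$ for all large $n$. At most $N_n(I)+1$ components of $\R\setminus\supp\nu_n$ meet $I$, so at most that many flats of $Y_{\nu_n}$ meet $X^{-1}(K)$. As in Step II, and by Lemmas \ref{lem22} and \ref{lem23},
$$
2\ell_n\bigl(N_n(I)+1\bigr)\ge\int_{X^{-1}(K)}Y'X_{\nu_n}'\dl\;\longrightarrow\;2\int_K\Omega(F')\dl=2c\,\mu_1^*(K)\,.
$$
Since $K$ was arbitrary and $\mu_1^*$ has no atoms, $\liminf N_n(I)/n\ge\mu_1^*(I)$. The same bound for the at most two intervals making up $\R\setminus I$ gives $\limsup N_n(I)/n\le\mu_1^*(I)$.
\end{proof}

\end{document}
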